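\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\rd}{\mathrm d}

\title[Uniqueness and the concentration threshold]{Uniqueness and a sharp concentration threshold for Keller--Segel type ground states with fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the free energy of aggregation-diffusion equations with fast diffusion of exponent $q$ and attraction $|x|^\lambda$, $\lambda>0$. We prove that its minimizer is unique up to translations whenever it is bounded from below, and that the minimizer contains a Dirac mass exactly when $q$ lies below a critical exponent $q_N(\lambda)$. We give explicit upper and lower bounds on this exponent, which coincide at $\lambda=4$. Concentration occurs in every dimension $N\ge3$, already at $\lambda=10$, and for every $\lambda>2$ in high dimensions. For large $\lambda$, the distance from $q_N(\lambda)$ to the conformal exponent is of exact order $\lambda^{-1-N/2}$.
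\end{abstract}

\maketitle

\section{Introduction}

A population that spreads by diffusion and is held together by mutual attraction is often described by
\begin{equation}\label{FP}
\partial_t\rho=\Delta\rho^q+\nabla\cdot(\rho\,\nabla W_\lambda*\rho),\qquad W_\lambda(x)=|x|^\lambda/\lambda,\quad x\in\R^N;
\end{equation}
see the survey \cite{CCY}. We consider $\lambda>0$ and the fast diffusion range $0<q<1$. The ground states of \eqref{FP} are the probability measures that minimize
\[
\cF[\mu]=-\frac1{1-q}\int\mu_{\rm ac}^q\,\rd x+\frac{I[\mu]}{2\lambda},\qquad I[\mu]=\iint|x-y|^\lambda\,\rd\mu(x)\,\rd\mu(y).
\]
Carrillo, Delgadino, Dolbeault, Frank and Hoffmann \cite[Thm.~3 and Lemma~9]{CDDFH} proved that $\cF$ is bounded from below if and only if
\begin{equation}\label{adm}
\frac N{N+\lambda}<q<1,
\end{equation}
and that minimizers then exist. After a translation each has the form $\mu_*=\rho_*+M_*\delta_0$, where $\rho_*\in L^q$ is positive, radial and non-increasing, with finite moment of order $\lambda$. We assume \eqref{adm} throughout, and we speak of \emph{concentration} when $M_*>0$.

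Uniqueness was obtained in \cite{CDDFH} in two cases where $\cF$ has a convexity property: $2\le\lambda\le4$, and $\lambda\ge1$ with $q\ge1-1/N$. Concentration was excluded there in several regions, including $N\le2$ and $q\ge\min\{1-\frac2N,\frac{2N}{2N+\lambda}\}$. Carrillo, Delgadino, Frank and Lewin \cite[Thm.~1]{CDFL} then solved the case $\lambda=4$. They showed that $M_*>0$ if and only if
\begin{equation}\label{quartic}
q<\frac{N-2}{N+2}\Big(1+\frac4{3N}\Big),
\end{equation}
which requires $N\ge6$. They asked whether minimizers are unique for $\lambda>4$. From numerical computations they also conjectured that the concentration region is always an interval in $q$, and that it is non-empty in every dimension $N\ge3$ for large $\lambda$. To our knowledge, $\lambda=4$ has remained the only power for which concentration is proved. Related work treats uniqueness for slow diffusion \cite{DYY}, fast diffusion on the sphere \cite{FP}, and variants of the associated functional inequality \cite{GPX}.

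We prove \textbf{uniqueness and the existence of a sharp threshold $q_N(\lambda)$ for all $N\ge1$ and $\lambda>0$} (Theorem~\ref{main}). Theorem~\ref{bounds} encloses the threshold between two explicit numbers, both equal to the one in \eqref{quartic} at $\lambda=4$. Theorem~\ref{occurs} shows that \textbf{concentration occurs in all dimensions $N\ge3$}, in particular for every even $\lambda$ for which it was predicted in \cite[Sect.~3.1]{CDFL}. Theorem~\ref{large} describes the threshold and the concentrated mass for large $\lambda$.

All the proofs start from the Euler--Lagrange equation. We write radial functions as functions of $r=|x|$, and set
\[
p=\frac1{1-q},\qquad \theta=p-1=\frac q{1-q},\qquad \alpha=2-\frac{\lambda\theta}N,\qquad m_\beta(\mu)=\int|x|^\beta\,\rd\mu .
\]
Thus \eqref{adm} means $\lambda\theta>N$, or $\alpha<1$. An \emph{equilibrium} of exponent $q$ is a probability measure $\mu=\rho+M\delta_0$, with $\rho>0$ radial and non-increasing and $m_\lambda(\mu)<\infty$, such that
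\begin{equation}\label{EL}
\rho=A\,U^{-p},\qquad U=V-V(0)+L,\qquad V=|\cdot|^\lambda*\mu,\qquad LM=0,
\end{equation}
for some $A>0$ and $L\ge0$. A centered minimizer is an equilibrium with $A=(\lambda\theta)^p$. The condition $LM=0$ comes from exchanging mass between $\rho$ and the atom.

We record three consequences of \eqref{EL}. First, the dilate $\mu^a=a^N\rho(a\,\cdot)+M\delta_0$ is an equilibrium with $U^a=a^{-\lambda}U(a\,\cdot)$ and $A^a=a^{N-\lambda p}A$. We may therefore prescribe either $A$ or $V(0)$. Second,
\begin{equation}\label{L0}
L=0\quad\Longrightarrow\quad \lambda>2\ \text{ and }\ 2p<N.
\end{equation}
Indeed, $\rho$ is integrable, while $V-V(0)\le r^\lambda$ for $\lambda\le2$ (by Jensen's inequality on spheres) and $V-V(0)=O(r^2)$ near $0$ for $\lambda>2$. Third, a minimizer is stationary under dilations, so $N\int\rho^q=I/2$. Since also $\int U\rho=\int U\,\rd\mu=I-V(0)+L$, minimizers and their dilates satisfy
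\begin{equation}\label{virial}
\int U\rho=\Big(1-\frac\alpha2\Big)I,\qquad V(0)-L=\frac\alpha2\,I .
\end{equation}

Section~\ref{s2} deals with uniqueness and the threshold, Section~\ref{s3} with explicit bounds, and Section~\ref{s4} with large $\lambda$. The appendix contains the facts we need about the spherical mean
\[
K_{d,\beta}(r,s)=\int_{\mathbb S^{d-1}}|re_1-s\omega|^\beta\,\rd\omega,
\]
where $\rd\omega$ is the uniform probability measure. We abbreviate $K=K_{N,\lambda}$.

\section{Uniqueness and the critical exponent}\label{s2}

\begin{theorem}\label{main}
Let $N\ge1$ and $\lambda>0$, and let $q$ range over \eqref{adm}.
\begin{enumerate}
\item[(a)] The equilibrium of exponent $q$ is unique up to dilations. In particular, the minimizer of $\cF$ is unique up to translations.
\item[(b)] There is $q_N(\lambda)\in\big[\frac N{N+\lambda},\frac{2N}{2N+\lambda}\big)$ such that $M_*>0$ if and only if $q<q_N(\lambda)$, and $\rho_*$ is bounded if and only if $q>q_N(\lambda)$.
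\item[(c)] $M_*$ is continuous in $q$, and strictly decreasing where it is positive.
\end{enumerate}
\end{theorem}

By the equivalence in \cite[Thm.~3]{CDDFH}, the sharp reverse Hardy--Littlewood--Sobolev inequality $I[\rho]\ge C\|\rho\|_1^\alpha\|\rho\|_q^{2-\alpha}$ therefore has an optimal function exactly when $q\ge q_N(\lambda)$. This function is unique up to translations, dilations and constant multiples.

\subsection*{Proof of Theorem~\ref{main}}
The idea for $\lambda>2$ is to say that $\rho_2$ is more concentrated than $\rho_1$ when $\rho_2/\rho_1$ is non-increasing. Equation \eqref{EL} preserves this order, so we can dilate one solution until it touches another. This combines the sliding method \cite{BN} with sign regularity of order two \cite{Ka}. Total positivity has also been used for radial uniqueness in a different equation in \cite{LLWY}.

Let $N\ge2$ and $\lambda>2$. By the divergence theorem,
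\begin{equation}\label{Phi}
\partial_rK=\lambda r^{\lambda-1}\Phi\Big(\frac sr\Big),\qquad \Phi(\sigma)=(\lambda+N-2)\int_0^1K_{N,\lambda-2}(v,\sigma)\,v^{N-1}\rd v .
\end{equation}
By Lemma~\ref{kernel}(a) and H\"older's inequality, $\log\Phi$ is strictly convex in $\log\sigma$. The series \eqref{series} gives convergent expansions
\begin{equation}\label{exp}
\Phi=1+c_1\sigma^2+\cdots\quad(\sigma<1),\qquad \Phi=c_2\sigma^{\lambda-2}(1+c_3\sigma^{-2}+\cdots)\quad(\sigma>1),
\end{equation}
with $c_1,c_2,c_3>0$. Hence $\eta=\sigma\Phi'/\Phi$ increases strictly from $0$ to $\lambda-2$. For an equilibrium we define
\begin{equation}\label{Omega}
\Omega(r):=\lambda-1-\frac{rV''}{V'}=\frac{\int(\eta\Phi)(|y|/r)\,\rho(y)\,\rd y}{M+\int\Phi(|y|/r)\,\rho(y)\,\rd y}\in(0,\lambda-2).
\end{equation}
It follows that $V'/r$ increases from the value $\lambda c_2m_{\lambda-2}(\mu)$, and that $V'/r^{\lambda-1}$ decreases to $\lambda$. In particular,
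\begin{equation}\label{slopes}
2\big(V-V(0)\big)\le rV'\le\lambda\big(V-V(0)\big),\qquad V-V(0)\ge r^\lambda .
\end{equation}
We also put $\Lambda=L/m_{\lambda-2}(\mu)$.

\begin{lemma}\label{order}
Let $N\ge2$ and $\lambda>2$. Let $\mu_1,\mu_2$ be equilibria of exponents $q_1,q_2$.
\begin{enumerate}
\item[(a)] If $M_2\ge M_1$, and $\rho_2/\rho_1$ is non-increasing and not constant, then $\Omega_2<\Omega_1$ on $(0,\infty)$.
\item[(b)] If $\Omega_2\le\Omega_1$ and $\Lambda_2\le\Lambda_1$, then $(U_2/U_1)'\ge0$ on $(0,\infty)$. The inequality is strict if $\Omega_2<\Omega_1$.
\item[(c)] If $q_2>q_1$ and $L_2=0$, then $M_1>M_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Part (a).} By Chebyshev's inequality, for any positive radial weight $w$, a strictly increasing function has a strictly smaller mean with respect to $w\rho_2$ than with respect to $w\rho_1$. Put $P_i=\int\Phi(|y|/r)\rho_i$. Since $\Phi$ increases and $\int\rho_2\le\int\rho_1$, we have $P_2\le P_1$. Now $\Omega_i(r)$ is the product of $P_i/(M_i+P_i)$ and the mean of $\eta(|y|/r)$ with respect to $\Phi(|y|/r)\rho_i$. For $i=2$ the first factor is no larger and the second is strictly smaller.

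\textit{Part (b).} The quotient $R=V_2'/V_1'$ satisfies $rR'/R=\Omega_1-\Omega_2$, and $(U_2/U_1)'$ has the sign of $RU_1-U_2$. This function has derivative $R'U_1$ and tends to $m_{\lambda-2}(\mu_2)(\Lambda_1-\Lambda_2)$ at the origin.

\textit{Part (c).} Suppose that $M_2\ge M_1$, and let $G_i=-r\rho_i'/\rho_i=p_irU_i'/U_i$. These functions are continuous on $[0,\infty]$. By \eqref{L0},
\begin{equation}\label{ends}
G_1(0)\le2p_1<G_2(0)=2p_2<N<G_1(\infty)=\lambda p_1<G_2(\infty)=\lambda p_2 .
\end{equation}
Moreover $G_2\ge2p_2$ and $G_1\le\lambda p_1$ by \eqref{slopes}. Thus the inequality $G_2(a\,\cdot)\ge G_1$ holds for large $a$ and fails for small $a$. Let $a>0$ be the least value for which it holds. Then $\rho_2^a/\rho_1$ is non-increasing and not constant. Parts (a) and (b) give $(U_2^a/U_1)'>0$, so $G_2(a\,\cdot)>G_1$ on $(0,\infty)$. By \eqref{ends} this also holds at both endpoints. By compactness it persists for slightly smaller $a$, a contradiction.
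\end{proof}

To prove part (a) of the theorem, let $\mu_1,\mu_2$ be equilibria of the same exponent.

\smallskip
\noindent\textit{The case $N\ge2$, $\lambda>4$.} Suppose that they are not dilates of each other. Then $\rho_2^a/\rho_1$ is never constant. Otherwise $U_2^a=U_1$, as both are asymptotic to $r^\lambda$. The moments $m_{\lambda-2}$ would then agree, forcing $\mu_2^a=\mu_1$.

Consider $\Theta=r^2\Omega/(\lambda-2-\Omega)$. By \eqref{exp}, for $\sigma>0$,
\[
\eta\Phi\le C(\sigma^2+\sigma^{\lambda-2}),\qquad (\lambda-2-\eta)\Phi\le C(1+\sigma^{\lambda-4}).
\]
Dominated convergence in \eqref{Omega} shows that $\Theta$ is positive and continuous on $[0,\infty]$, with
\begin{equation}\label{Theta}
\Theta(0)=\frac{\lambda-2}{2c_3}\,\frac{m_{\lambda-2}(\mu)}{m_{\lambda-4}(\mu)},\qquad \Theta(\infty)=\frac{2c_1}{\lambda-2}\,m_2(\mu).
\end{equation}
Under dilation, $\Theta^a=a^{-2}\Theta(a\,\cdot)$ and $\Lambda^a=a^{-2}\Lambda$. The set $\Sigma=\{a>0:\Theta_2^a\le\Theta_1\}$ is therefore closed, bounded away from $0$, and contains all large $a$.

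Assume that $M_2\ge M_1$, $a\in\Sigma$ and $\Lambda_2^a\le\Lambda_1$. By Lemma~\ref{order}(b), $\rho_2^a/\rho_1$ is non-increasing. Hence $\Theta_2^a<\Theta_1$ on $(0,\infty)$ by Lemma~\ref{order}(a), and at the endpoints by \eqref{Theta} and Chebyshev's inequality. So $a$ is an interior point of $\Sigma$. By connectedness,
\begin{equation}\label{slide}
M_2\ge M_1\quad\Longrightarrow\quad\{a>0:\Lambda_2^a\le\Lambda_1\}\subset\Sigma .
\end{equation}
If $L_1L_2=0$, we can label the measures so that $L_2=0$ and $M_2\ge M_1$. Then \eqref{slide} gives $\Sigma=(0,\infty)$, which is false. If $L_1,L_2>0$, then $M_1=M_2=0$, and after a dilation we may assume $\Lambda_1=\Lambda_2$. By \eqref{slide} and Lemma~\ref{order}(b), $\rho_2/\rho_1$ is non-increasing. By symmetry it is constant, again a contradiction.

\smallskip
\noindent\textit{The case $2\le\lambda\le4$.} We follow \cite{Lo,CDDFH}. Take $A_1=A_2=A$ and $\nu=\mu_1-\mu_2$. Since $\nu$ is radial with mass zero, $I[\nu]\ge0$. Indeed, $I[\nu]$ is a positive multiple of $\int|\hat\nu|^2|\xi|^{-N-\lambda}\rd\xi$ for $2<\lambda<4$, and at the endpoints one expands the polynomial. Hence
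\[
0\le\int(U_1-U_2)\,\rd\nu=A\int(U_1-U_2)(U_1^{-p}-U_2^{-p})\,\rd x-L_1M_2-L_2M_1 .
\]
This forces $U_1=U_2$, and so $\mu_1=\mu_2$.

\smallskip
\noindent\textit{The case $N\ge2$, $\lambda<2$.} We use mass comparison, in the spirit of \cite{KY}. Take $A_1=A_2=A$, and note that $L_i>0$ by \eqref{L0}. Let $F_i(r)=\mu_i(B_r)$. The function $F_2^{-1}(F_1(r))/r$ is continuous on $[0,\infty]$, with values $(\rho_1(0)/\rho_2(0))^{1/N}$ at $0$ and $1$ at infinity. Suppose that its maximum $a$ exceeds $1$.

For fixed $r$, $\partial_rK(r,|y|)$ is a positive multiple of $\int_{B_r}|x-y|^{\lambda-2}\rd x$, which is non-increasing in $|y|$. So $F_2(a\,\cdot)\ge F_1$ implies $(U_2^a)'\ge U_1'>0$. It follows that
\[
(\rho_2^a/A)^{-1/p}-(\rho_1/A)^{-1/p}=a^{\lambda-N/p}U_2^a-U_1
\]
is strictly increasing. As the masses agree, $\rho_2^a-\rho_1$ is positive on some interval $[0,r_0)$ with $r_0>0$, and negative beyond $r_0$. Thus $a^N\rho_2(0)>\rho_1(0)$, and $F_2(ar)>F_1(r)$ for all $r>0$. The maximum $a$ is then attained nowhere, which is absurd. Hence $F_2\ge F_1$, and by symmetry $F_1=F_2$.

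\smallskip
\noindent\textit{The case $N=1$.} We adapt the transport argument of \cite{CCH}. Again $L_i>0$. Take $A_i=(\lambda\theta)^p$, so that $(\rho_1^q)'=-\rho_1V_1'/\lambda$. Integrating and using antisymmetry,
\[
\rho_1(z)^q=\iint_{x<z<y}(y-x)^{\lambda-1}\rho_1(x)\rho_1(y)\,\rd x\,\rd y .
\]
Let $T$ be the increasing $C^1$ map pushing $\rho_1$ to $\rho_2$, and let $\tau=\frac{T(y)-T(x)}{y-x}$. We have $\int\rho_2^q=\int(T')^{1-q}\rho_1^q$. Jensen's inequality on $[x,y]$ therefore gives
\[
\cF[\mu_2]\ge\iint_{x<y}\Big(\frac{\tau^\lambda}\lambda-\frac{\tau^{1-q}}{1-q}\Big)(y-x)^\lambda\rho_1(x)\rho_1(y)\,\rd x\,\rd y\ge\cF[\mu_1].
\]
The last step holds because $\lambda>1-q$, so the bracket has its only minimum at $\tau=1$. By symmetry there is equality. Thus $T$ is a translation, and $\mu_1=\mu_2$. This proves (a).

\smallskip
\noindent\textit{Parts (b) and (c).} If $N\le2$ or $\lambda\le2$, then \eqref{L0} gives the result with $q_N(\lambda)=N/(N+\lambda)$. Otherwise normalize the equilibria by $V(0)=1$. We first show that $L$ and $M$ are continuous in $q$.

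Let $q_j\to q$ within \eqref{adm}. Minkowski's inequality gives $V_j\le(1+r)^\lambda$ and $I[\mu_j]\le2^\lambda$. So $L_j$ is bounded by \eqref{virial}, and $A_j$ is bounded because $\int\rho_j\le1$. By \eqref{slopes}, $r^\lambda\rho_j\le A_jr^{-\lambda\theta_j}$, which is uniformly integrable at infinity. Along a subsequence, $A_j\to A$, $L_j\to L$, $\mu_j\rightharpoonup\mu$ with $m_\lambda(\mu)=1$, and $V_j\to V$ locally uniformly. Away from the origin $\mu$ has density $\rho=AU^{-p}$, and so $A>0$.

If $L>0$, the $\rho_j$ are eventually uniformly bounded. If $L=0$, the integrability of $\rho$ gives $2p<N$, and $U_j\ge cr^2$ uniformly since $V_j'/r\ge\lambda c_2m_{\lambda-2}(\mu_j)$. In both cases $\rho_j\to\rho$ in $L^1$. Hence $M_j\to M$, and $\mu$ is an equilibrium of exponent $q$. Continuity now follows from (a).

Let $q_N(\lambda)$ be the supremum of the $q$ with $M>0$, or $N/(N+\lambda)$ if there are none. By Lemma~\ref{order}(c), $M$ is positive and strictly decreasing below $q_N(\lambda)$, and $L>0$ above it. If $q_N(\lambda)$ satisfies \eqref{adm}, then $L=M=0$ there by continuity. Finally, $L>0$ at $\alpha=0$ by \eqref{virial}, so $q_N(\lambda)<2N/(2N+\lambda)$.\qed

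\section{Explicit bounds on the critical exponent}\label{s3}

For $N\ge3$ and $\lambda>2$ we define
\[
\boxed{\theta_1=\frac{2(N-2)}\lambda\Big(1-\frac1\kappa\Big),\qquad \theta_2=\frac{(N-2)\big(\lambda^2+(N-2)\lambda+2N\big)}{2\lambda(\lambda+2N-2)}}
\]
where
\[
\kappa=K(1,1)=2^\lambda\,\frac{\Gamma(N-1)\,\Gamma(\frac{N-1+\lambda}2)}{\Gamma(\frac{N-1}2)\,\Gamma(N-1+\frac\lambda2)} .
\]

\begin{theorem}\label{bounds}
Let $N\ge3$ and $\lambda>2$. Then $M_*>0$ if $\frac q{1-q}<\min\{\theta_1,\theta_2\}$, and $M_*=0$ if $\frac q{1-q}\ge\max\{\theta_1,\theta_2\}$. The minimum is $\theta_1$ for $\lambda\ge4$ and $\theta_2$ for $\lambda\le4$.
\end{theorem}

At $\lambda=4$ both numbers equal $\frac{(N-2)(3N+4)}{8(N+1)}$, and we recover \eqref{quartic}. For $N=3$ the theorem excludes concentration whenever $\lambda\le(5+\sqrt{97})/2\approx7.42$.

\begin{theorem}\label{occurs}
The concentration interval $\big(\frac N{N+\lambda},q_N(\lambda)\big)$ is non-empty in each of the following cases:
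\begin{enumerate}
\item[(a)] $\lambda>2$, and $N$ is large enough depending on $\lambda$;
\item[(b)] $N\ge6$ and $\lambda\ge4$, or $N=5$ and $\lambda\ge9/2$;
\item[(c)] $N=4$ and $\lambda\ge6$;
\item[(d)] $N=3$, and $\lambda=10$ or $\lambda\ge12$.
\end{enumerate}
\end{theorem}

By \eqref{L0}, neither of the conditions $N\ge3$ and $\lambda>2$ can be relaxed.

\subsection*{Proof of Theorem~\ref{bounds}}
We test the equation against the vector field $x/|x|^2$. Set
\[
n=\frac\lambda2,\qquad h=\frac N2,\qquad S=N+n-1,\qquad E=K_{N+2,\lambda-2}.
\]
Let $D=D_r=\frac r2\partial_r$ and $\cA_rF(r,s)=\int_0^1F(\sqrt v\,r,s)\,\rd v$, so that $\cA_r$ inverts $1+D_r$. Define $D_s$ and $\cA_s$ likewise. By \eqref{contig} and $(D_r+D_s)E=(n-1)E$,
\begin{equation}\label{KE}
r^{-2}D_rK=\frac nh(h+D_s)E,\qquad r^{-2}(K-s^\lambda)=\frac nh\big((h+n)\cA_rE-E\big).
\end{equation}
For the minimizer write $U=L+Mr^\lambda+W$, where $W(r)=\int(K(r,|y|)-|y|^\lambda)\rho(y)\,\rd y$. Introduce
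\[
\langle F\rangle=c\iint F(|x|,|y|)\rho(x)\rho(y)\,\rd x\,\rd y,\qquad [f]=\frac{2hc}n\int\frac{f\rho}{|x|^2}\,\rd x,
\]
with $c$ chosen so that $\langle E\rangle=1$. Symmetrizing \eqref{KE} gives
\begin{equation}\label{moments}
[W]=(h+n)\big\langle(\cA_r+\cA_s)E\big\rangle-2,\qquad [DW]=S .
\end{equation}
Since $D\rho=-p\rho\,DU/U$, integration by parts yields
\begin{equation}\label{ibp}
[Df]+(h-1)[f]=p\,[f\,DU/U]\qquad\text{for } f=U,\ DU,\ L .
\end{equation}
The boundary terms vanish by \eqref{adm} and \eqref{L0}. For $f=U$ this reads
\begin{equation}\label{mor}
(h-1)[L]+S(\bar\theta-\theta)=(n\theta-h+1)\,M\,[r^\lambda],\qquad \bar\theta:=(h-1)[W]/S .
\end{equation}
As $n\theta>h$ and $LM=0$, we see that $M>0$ if and only if $\theta<\bar\theta$. Now $\bar\theta=\langle RE\rangle$ is an average of
\[
R=\frac{h-1}S\Big((h+n)\frac{(\cA_r+\cA_s)E}E-2\Big)=(h-1)\frac{r^{-2}(K-s^\lambda)+s^{-2}(K-r^\lambda)}{r^{-2}D_rK+s^{-2}D_sK}.
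\]
In the notation of Lemma~\ref{kernel}(c), with $d=N+2$, $b=n-1$ and $t=\log(r/s)$,
\[
\frac{(\cA_r+\cA_s)E}E=2\int_0^1v^{b/2}J\big(t,\tfrac12\log v\big)\,\rd v .
\]
So $R$ lies between its value at $t=0$ and its limit as $t\to\infty$. The former is the smaller one for $\lambda\ge4$ and the larger one for $\lambda\le4$. At $r=s=1$ we have $D_rK=D_sK=n\kappa/2$, so $R=\theta_1$. As $t\to\infty$ the last display tends to $1+1/n$, so $R\to\theta_2$.\qed

\subsection*{Proof of Theorem~\ref{occurs}}
\textit{Parts (a) and (b).} It suffices to check that $\lambda\min\{\theta_1,\theta_2\}>N$. For $2<\lambda\le4$ we have $\lambda\theta_2/N\to(\lambda+2)/4>1$ as $N\to\infty$. For $\lambda\ge4$ the condition is $(N-4)\kappa>2(N-2)$, and $\kappa$ increases with $\lambda$ by H\"older's inequality. If $N\ge6$, it holds because $\kappa\ge4+4/N$. If $N=5$, then $\kappa=\frac{24\cdot2^\lambda}{(\lambda+4)(\lambda+6)}$, which exceeds $6$ at $\lambda=9/2$.

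\smallskip
\noindent\textit{Parts (c) and (d).} Suppose that $M=0$, with $\theta$ slightly larger than $h/n$. We derive incompatible lower and upper bounds on $[D^2W]$.

\smallskip
\noindent\textit{Step 1: a pointwise inequality.} Put $\gamma=\frac{n+N-1}{(n-1)(2n+N-3)}$, except that $\gamma=\frac15$ if $(N,\lambda)=(3,10)$. In all cases $\frac1{2n}<\gamma<1$. We claim that
\begin{equation}\label{cone}
(1-\gamma)\frac{(DW)^2}W\le D^2W-\gamma(n+1)DW+\gamma nW .
\end{equation}
For $g=DW/W$ this says $Dg\ge\gamma(g-1)(n-g)$. By the Cauchy--Schwarz inequality, \eqref{cone} is preserved under positive superpositions of dilates. By Lemma~\ref{kernel}(b), it holds for $r^2E(r,1)$ in place of $W$. From \eqref{KE} and an integration by parts in $y$,
\[
W(r)=\frac nh\,r^2\int\cA_rE(r,|y|)\,(-D\rho)(y)\,\rd y .
\]
As $D\rho\le0$, this proves the claim unless $(N,\lambda)=(3,10)$.

In that case $W=\sum_{i=1}^5e_im_{10-2i}\,r^{2i}$, with $(e_i)=(\frac{55}3,66,66,\frac{55}3,1)$ by \eqref{series}. So $U$ is a polynomial with non-negative coefficients, and $G=DU/U$ is non-decreasing with values in $[0,5]$. Therefore
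\[
\psi:=-D(D+5p)\rho=p\big(pG(5-G)+DG\big)\rho\ge0 .
\]
Integrating by parts, $\int|y|^{2j}\psi=(j+\frac32)(5p-j-\frac32)\,m_{2j}$ for $0\le j\le4$. Thus $W$ is a positive superposition of dilates of $r^2P(r^2)$, where
\[
P(z)=210\sum_{i=1}^5\frac{e_i\,z^{i-1}}{(\frac{13}2-i)(i+5\theta-\frac32)} .
\]
For $r^2P(r^2)$, inequality \eqref{cone} reads $5PP_2-4P_1^2-4PP_1\ge0$, where $P_j=(z\partial_z)^jP$. At $\theta=3/10$ we have $P=700+1540z+1320z^2+385z^3+28z^4$, and the left side equals
\begin{multline*}
1078000z+3973200z^2+2795100z^3+213800z^4\\
-101640z^5-1155z^6+10780z^7 .
\end{multline*}
Since $101640z^5\le2795100z^3+1000z^7$ and $1155z^6\le213800z^4+1000z^7$, this is at least $8000(z+z^7)$. The coefficients of $z^0$ and $z^8$ vanish for every quartic $P$. Positivity therefore persists for $\theta$ near $3/10$, which proves \eqref{cone}.

\smallskip
\noindent\textit{Step 2: the lower bound.} Let $\ell=[L]$ and $\bar g=(h-1)/\theta$. Then \eqref{mor} gives $[W]=S/\bar g-\ell$. Since $DW\ge W$ by \eqref{slopes}, we have $(DU)^2/U+L\,DU/U\le(DW)^2/W$. Using \eqref{ibp} with $f=DU$ and $f=L$, we obtain
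\[
[D^2W]+(h-1)(S+\ell)\le p\,[(DW)^2/W].
\]
Inserting \eqref{cone} and rearranging gives $[D^2W]\ge\mathsf aS+\mathsf a'\ell$, where
\[
\mathsf a=\bar g+\frac{p\gamma}{\theta+\gamma}\,\frac{(\bar g-1)(n-\bar g)}{\bar g},\qquad \mathsf a'=\frac{p\gamma n+(1-\gamma)(h-1)}{\theta+\gamma}.
\]

\smallskip
\noindent\textit{Step 3: the upper bound.} Let $\cX=(1+D_r)(1+D_s)$. On functions homogeneous of degree $\lambda-2$,
\[
\cX=n+D_rD_s=\tfrac14\big((n+1)^2-(D_r-D_s)^2\big),\qquad \cA_r+\cA_s=(n+1)\cA_r\cA_s .
\]
By \eqref{contig}, $Z=(\cX-n)E$ is a positive multiple of $r^2s^2K_{N+4,\lambda-6}$. Lemma~\ref{kernel}(a) and (b) give $(D_r-D_s)^2Z\ge Q_0Z$, where
\[
Q_0=0\quad\text{if }N=4,\qquad Q_0=\frac{(n-3)(n+2)}{2(n-1)}\quad\text{if }N=3 .
\]
(For $\lambda=6$ this is trivial.) So $\cX Z\le XZ$ with $X=\frac14((n+1)^2-Q_0)$. Applying $\cA_r\cA_s$ yields $Z\le X(E-n\cA_r\cA_sE)$.

By \eqref{KE}, $[D^2W]=2\langle\cX E\rangle+(h-1)(n+1)$. Together with \eqref{moments} and $[W]=S/\bar g-\ell$, this gives $[D^2W]\le\mathsf bS+\mathsf b'\ell$, where
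\begin{align*}
\mathsf bS&=2n+(h-1)(n+1)+2X\Big(1-\frac{n(2+S/\bar g)}{(h+n)(n+1)}\Big),\\
\mathsf b'&=\frac{2nX}{(h+n)(n+1)}<\frac n2 .
\end{align*}

\smallskip
\noindent\textit{Step 4: comparison.} By continuity it suffices to show that $\mathsf a>\mathsf b$ and $\mathsf a'>\mathsf b'$ at $\theta=h/n$. There
\[
\mathsf a'=n\,\frac{\gamma n+\gamma+h-1}{\gamma n+h}>\frac n2,
\]
because $\gamma n>1/2$ and $h\ge3/2$. For $N=4$,
\[
\mathsf a=\frac n2+\frac{(n+2)(n+3)(n-2)}{2(5n^2+n-2)},\qquad \mathsf b=\frac n2+\frac n{2(n+2)} .
\]
So $\mathsf a>\mathsf b$ is equivalent to $n^4+n^2-18n-24>0$, which holds for $n\ge3$. For $N=3$ and $n\ge5$ we use $3(2n^2-5n-9)\ge2(n^2-1)$ to get
\[
\mathsf b=\frac n2-\frac3{2(2n+3)}-\frac{(n-3)(2n^2-5n-9)}{4(n^2-1)(2n+3)}\le\frac n3+\frac{n^2+n-3}{3(2n+3)} .
\]
If $n=5$, then $\mathsf a=\frac{59}{25}>\frac{92}{39}=\mathsf b$. If $n\ge6$, then
\[
\mathsf a=\frac n3+\frac{(n+2)(2n+3)(n-3)}{3n(4n-1)},
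\]
and $\mathsf a>\mathsf b$ follows from $5n^3-14n^2-84n-54>0$.\qed

\section{The case of large $\lambda$}\label{s4}

Concentration is possible only for $0<\alpha<1$, and $\alpha=0$ corresponds to the conformal exponent $q=2N/(2N+\lambda)$. For large $\lambda$ it takes place in almost all of this interval.

\begin{theorem}\label{large}
Let $N\ge3$. There are $c,C>0$, depending only on $N$, such that for $\lambda\ge8N$ and $0<\alpha\le1/2$,
\begin{equation}\label{mass}
\min\Big\{1,\frac c{\alpha^2\lambda^N}\Big\}\le1-M_*\le\frac C{\alpha^2\lambda^N}.
\end{equation}
Consequently, with other such constants and for all large $\lambda$,
\[
c\,\lambda^{-1-N/2}\le\frac{2N}{2N+\lambda}-q_N(\lambda)\le C\,\lambda^{-1-N/2}.
\]
\end{theorem}

\subsection*{Proof of Theorem~\ref{large}}
The second statement follows from \eqref{mass} and Theorem~\ref{main}(b), since $\frac{2N}{2N+\lambda}-q$ is comparable to $\alpha/\lambda$. To prove \eqref{mass}, dilate the minimizer so that $V(0)=1$. We have $1<p\le5/4$ and $\lambda\theta=N(2-\alpha)\in[\frac{3N}2,2N]$. By \eqref{virial}, \eqref{slopes} and Minkowski's inequality,
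\begin{equation}\label{apriori}
r^\lambda\le U\le V\le(1+r)^\lambda,\qquad A\int U^{-\theta}=\int U\rho=\Big(\frac2\alpha-1\Big)(1-L).
\end{equation}

\smallskip
\noindent\textit{Upper bound.} From \eqref{apriori} we get $A\le C/\alpha$, and then
\[
\int_{|y|>R}|y|^\lambda\rho\le C\alpha^{-1}R^{-N(1-\alpha)}.
\]
Since $\alpha^{-\alpha/(1-\alpha)}$ is bounded, there is $R$ with $R^N\le C/\alpha$ and $\int_{B_R}|y|^\lambda\rho\ge1/2$.

The derivative of order $2N+2$ of $|1+z|^\lambda$ is non-negative. Taylor's formula therefore gives
\[
K(\sigma,1)\ge\int|1+\sigma\omega_1|^\lambda\,\rd\omega\ge1+c\big((\lambda\sigma)^2+(\lambda\sigma)^{2N}\big).
\]
Hence
\[
U(r)\ge\int_{B_R}\big(K(r/|y|,1)-1\big)|y|^\lambda\rho\ge c\big((\lambda r/R)^2+(\lambda r/R)^{2N}\big).
\]
As $2p\le5/2<N$, we conclude that $1-M=A\int U^{-p}\le CA(R/\lambda)^N\le C\alpha^{-2}\lambda^{-N}$.

\smallskip
\noindent\textit{Lower bound.} We may assume $M>0$, so that $U=V-1$. Define $r_1$ by $V(r_1)=2$. On $B_{r_1}$ we have $U\le1$, and outside it $U^{-\theta}\le\min\{1,r^{-3N/2}\}$. Thus \eqref{apriori} gives $2/\alpha-1\le1+CA$, and
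\begin{equation}\label{core}
A\ge c/\alpha,\qquad A|B_{r_1}|\le1-M\le1 .
\end{equation}
Now let $R=2\lambda r_1$. By Minkowski's inequality $V^{1/\lambda}$ is convex. So for $r\ge r_1$,
\[
V^{1/\lambda}\ge1+(2^{1/\lambda}-1)\frac r{r_1}\ge1+\frac rR,\qquad \rho\le4A\Big(1+\frac rR\Big)^{-\lambda p}.
\]
For $r\ge2R$ it follows that
\[
\frac{V(r)}{r^\lambda}\le\int\Big(1+\frac{|y|}{2R}\Big)^\lambda\rd\mu\le e^{1/4}+4AR^N\int_{\R^N}\Big(\frac{1+|z|/2}{1+|z|}\Big)^\lambda\frac{\rd z}{(1+|z|)^{3N/2}} .
\]
The quotient in parentheses is at most $\exp(-\frac14\min\{|z|,1\})$, so the last integral is at most $C\lambda^{-N}$. By \eqref{core}, $V\le Cr^\lambda$ for $r\ge2R$. Therefore
\[
1=\int|y|^\lambda\rho\ge cAR^{-N(1-\alpha)} .
\]
Since $A\ge c$, this implies $R^N\ge cA$. Using \eqref{core} once more,
\[
1-M\ge cA(R/\lambda)^N\ge cA^2\lambda^{-N}\ge c\alpha^{-2}\lambda^{-N}.
\]
This completes the proof.\qed

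\section{Discussion}

Ground states of \eqref{FP} are unique throughout the range in which they exist. As $q$ decreases they undergo at most one transition, at which a Dirac mass appears continuously. This answers the uniqueness question of \cite{CDFL}, and proves their conjectures on monotonicity in $q$ and on concentration in all dimensions $N\ge3$.

It was also suggested in \cite{CDFL} that $q_N(\lambda)$ is non-decreasing in $\lambda$. This cannot hold as stated, because $q_N(\lambda)\sim2N/\lambda$ by Theorem~\ref{large}. The data in that paper point instead to the critical value of $\alpha$ being non-increasing in $\lambda$. We have not proved this, nor the monotonicity in $N$ conjectured there. The former would fill the gap $10<\lambda<12$ in Theorem~\ref{occurs}(d).

\section*{Appendix: Properties of $K_{d,\beta}(r,s)$}

The Laplacians of $|x-y|^{2b}$ in $x$ and in $y$ coincide. Comparing coefficients gives the classical expansion
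\begin{equation}\label{series}
K_{d,2b}(r,s)=K_{d,2b}(s,r)=\sum_{j\ge0}\frac{(-b)_j\,(1-b-\frac d2)_j}{j!\,(\frac d2)_j}\,r^{2b-2j}s^{2j},\qquad s<r .
\end{equation}
Term by term, separately for $s<r$ and $r<s$, one checks that
\begin{equation}\label{contig}
\begin{split}
r^{-2}D_rK_{d,2b}&=\tfrac{2b}d\big(\tfrac d2+D_s\big)K_{d+2,2b-2},\\
D_rD_sK_{d,2b}&=\tfrac{b(b-1)(2b+d-2)}d\,r^2s^2K_{d+2,2b-4}.
\end{split}
\end{equation}
Write $K_{d,2b}=(rs)^bk(t)$ with $t=\log(r/s)$, so that $D_r-D_s$ acts as $\partial_t$. Then
\[
k(t)=\int(2\cosh t-2\omega_1)^b\,\rd\omega .
\]
For $b>0$ this even function is $C^1$ if $2b+d>2$, and $C^2$ if $2b+d>3$.

\begin{lemma}\label{kernel}
Let $d\ge1$, $b>0$ and $2b+d>2$, and put $u=k'/k$.
\begin{enumerate}
\item[(a)] The function $u$ increases strictly from $-b$ to $b$.
\item[(b)] If $d\ge2$ and $b>1$, then $u'\ge\gamma(b^2-u^2)$ and $k''\ge\gamma b^2k$, where $\gamma=\frac{b+d-2}{b(2b+d-3)}$.
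\item[(c)] Let $d\ge3$ and $J(t,\tau)=\frac{k(t+\tau)+k(t-\tau)}{2k(t)}$. If $b\ge1$, then
\[
J(0,\tau)\le J(t,\tau)\le J(\infty,\tau)=\cosh(b\tau).
\]
If $b\le1$, both inequalities are reversed.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Part (a).} Let $\nu=2b+d-2$. For $t>0$, the equality of the two Laplacians reads
\begin{equation}\label{ric}
k''/k=u'+u^2=\nu u\coth t-b(b+d-2).
\end{equation}
Since $u>0$ for $t>0$, differentiation gives
\[
\big(u'k^2\sinh^{-\nu}t\big)'=-\nu uk^2\sinh^{-\nu-2}t<0 .
\]
By \eqref{series}, the function in parentheses is $O(e^{-dt})$ at infinity. It is therefore positive. The limit $u\to b$ also follows from \eqref{series}, and $u$ is odd.

\textit{Part (b).} Let $\epsilon=1/b-\gamma$, so that $0<\epsilon<\gamma$ and $\nu\epsilon=1-\gamma$. By \eqref{ric}, for $t>0$,
\[
u'-\gamma(b^2-u^2)=\nu uH,\qquad H=\coth t-\gamma b^2/u-\epsilon u .
\]
At a zero of $H$ we find
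\[
H'=1-\Big(\frac{\gamma b^2}u+\epsilon u\Big)^2+\Big(\frac{\gamma b^2}{u^2}-\epsilon\Big)\gamma(b^2-u^2)=\epsilon(\epsilon-\gamma)(b^2-u^2)<0 .
\]
By \eqref{series}, $u'/(b^2-u^2)\to1/b>\gamma$, so $H>0$ for large $t$. A largest zero of $H$ is thus impossible, and $H>0$ throughout. Finally, $k''/k=u'+u^2\ge\gamma b^2$ because $\gamma<1$.

\textit{Part (c).} Put $w=1/\cosh t$ and $f(w)=\int(1-w\omega_1)^b\,\rd\omega$. Then $u\coth t=b-wf'/f$. For $b>1$ we have $f(w)=\int K_{1,b}(w|\omega_1|,1)\,\rd\omega$, which is log-convex in $\log w$ by (a). For $b\le1$, $1-f$ is a power series with non-negative coefficients, so $wf'/f$ is non-increasing. By \eqref{ric}, $Q=k''/k$ is therefore non-decreasing in $|t|$ for $b\ge1$ and non-increasing for $b\le1$. Its limit is $b^2$.

Let $b\ge1$; the other case is the same with the signs reversed. Then $\partial_\tau^2J\le b^2J$, with $J=1$ and $\partial_\tau J=0$ at $\tau=0$. This gives the upper bound. For the lower bound, consider
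\[
Y(t,\tau)=k(t)\big(J(t,\tau)-J(0,\tau)\big).
\]
It is symmetric and even in each variable, so we may assume $0\le\tau\le t$. It has zero Cauchy data at $\tau=0$, and
\[
(\partial_\tau^2-\partial_t^2)Y=\frac{k(t)k(\tau)}{k(0)}\big(Q(t)-Q(\tau)\big).
\]
The backward light cone of $(t,\tau)$ stays in the region $0\le\tau\le t$, where the right side is non-negative. D'Alembert's formula gives $Y\ge0$.
\end{proof}

\end{document}
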